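\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Seal}{\mathsf{Seal}}
\newcommand{\Open}{\mathsf{Open}}
\newcommand{\Zero}{\textnormal{\textsc{ZeroTest}}}
\newcommand{\Eq}{\textnormal{\textsc{Equality}}}

\title{White-Box Turnstile Streaming Is Deterministic,\\ Even with a Random Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the white-box streaming model of Ajtai et al., the updates are chosen by an adversary who can read the algorithm's memory. Does randomness still save space in this model, and what cryptography is needed for the savings known against bounded adversaries?

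We show that on streams with insertions and deletions, randomness saves at most seven bits. For every approximation or promise problem, an $S$-bit white-box robust algorithm for streams of length $\poly(m,n)$ yields a deterministic $(S+7)$-bit algorithm for streams of length $m$. This holds even if the algorithm has a random oracle and is only required to withstand adversaries who make polynomially many oracle queries.

As a result, an ideal hash function cannot replace the lattice assumptions in the known white-box turnstile algorithms. Against query-bounded adversaries, even testing whether the frequency vector is zero takes as much space as storing it, up to a constant factor. Idealized encryption and obfuscation do not help either.

Finally, we study the assumptions needed against polynomial-time adversaries. Equality of two streamed $n$-bit strings can be tested in sublinear space if and only if one-way functions exist. They suffice for space $n^{1/2+c}$ for every $c>0$, whereas space $\sqrt n/20$ implies distributional collision-resistant hashing.
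\end{abstract}

\section{Introduction}

A streaming algorithm summarizes a long sequence of updates in a small memory. In a \emph{turnstile} stream, each update adds $\pm1$ to a coordinate of a frequency vector in $\Z^n$. Most small summaries of this vector are randomized, and their analysis assumes that the updates do not depend on the randomness. Work on adversarial robustness \cite{BJWY20} drops this assumption. If the adversary sees only the outputs, then even the second moment can be approximated in polylogarithmic space \cite{GLW26}. Such algorithms rely on keeping their memory secret.

\paragraph{White-box adversarial streaming model.}
Ajtai, Braverman, Jayram, Silwal, Sun, Woodruff and Zhou \cite{ABJ22} asked what is possible without secrets. Their game repeats three steps.
\begin{enumerate}
\item The adversary chooses an update, using everything it has seen.
\item The algorithm tosses fresh coins and moves to a new memory state.
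\item The coins and the new state are shown to the adversary.
\end{enumerate}
The algorithm must answer a fixed question about the resulting data. Any deterministic algorithm is robust, so the issue is whether one can do better.

\paragraph{The role of randomness.}
Against unbounded adversaries, Ajtai et al.\ showed that a robust algorithm gives a deterministic \emph{two-player} protocol \cite[Theorem 1.8]{ABJ22}. They also showed that this does not extend to many players, because approximate counting is exponentially cheaper in the white-box model than deterministically. Efremenko, Kol, Saxena and Zhang \cite{EKSZ26} derandomized white-box algorithms for total functions, and separated the two models in general. They also proved, by a separate multi-party argument, that every constant-factor approximation of $F_p$, $p\ne1$, needs linear space. Most streaming problems are approximation problems, and no general streaming derandomization covered them.

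\paragraph{The role of cryptography.}
Against bounded adversaries there are large savings. Ajtai et al.\ gave turnstile algorithms for $L_0$ estimation and matrix rank from the Short Integer Solution (SIS) problem and a random oracle. Feng and Woodruff \cite{FW23} obtained sparse recovery from the same ingredients. Feng, Jain and Woodruff \cite{FJW24} removed the random oracle using Learning with Errors (LWE). All of these algorithms need an algebraic assumption, and so do the keyless multiset hash functions used in cryptography \cite{BM97,CDD03}. It is natural to ask whether an ordinary hash function would be enough. The lower bounds above do not address this, since their adversaries may read an entire random oracle.

\subsection{Our Contributions}

\begin{itemize}
\item \textbf{A general derandomization theorem}: On turnstile streams, white-box space equals deterministic space, up to an additive constant and a polynomial change in the stream length.
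\item \textbf{Lower bounds against bounded adversaries}: The equality persists in the random oracle model against query-bounded adversaries, even with idealized trapdoor primitives.
\item \textbf{Minimal assumptions}: For string equality, one-way functions are necessary and sufficient for sublinear space, and a form of collision resistance is necessary below $\sqrt n$.
\end{itemize}

\subsubsection{A General Derandomization Theorem}

An \emph{estimation problem} specifies an interval of acceptable answers for each frequency vector. This includes all numerical approximation problems and all promise decision problems. An algorithm is \emph{$(M,T)$-robust} if it is correct with probability at least $2/3$ against every white-box adversary who sends at most $M$ updates and makes at most $T$ oracle queries. The adversary's other computation is free. Formal definitions are in Section~\ref{sec:notation}.

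\begin{theorem}\label{thm:main}
For all $m,n\ge1$ and $q\ge0$ there are $M=O(m^3n^3\log(2mn))$ and $T=q^2\cdot\poly(m,n)$ for which the following holds. Suppose an estimation problem on $\Z^n$ has an $(M,T)$-robust turnstile algorithm that uses $S$ bits and makes $q$ random oracle queries per update. Then it has a deterministic algorithm that uses $S+7$ bits and no oracle, and is correct on every turnstile stream of length at most $m$.
\end{theorem}

The case $q=0$ is the model of \cite{ABJ22} with unbounded adversaries. The theorem also holds for strict turnstile streams, and Theorem~\ref{thm:general} gives a version for search problems. Thus every deterministic turnstile lower bound, such as those implied by \cite{CK16}, becomes a white-box lower bound on polynomially longer streams. Our adversary reads the memory only once and never looks at the coins.

As in the reduction of \cite{ABJ22}, the deterministic algorithm is non-uniform and need not be fast. Deletions are essential, as the counting example shows.

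\subsubsection{Lower Bounds Against Bounded Adversaries}

Let $\Zero$ be the problem of deciding whether the frequency vector is zero.

\begin{corollary}\label{cor:zero}
Let $M\ge n^{10}$. In the random oracle model, every $(M,\,q^2\poly(M))$-robust algorithm for $\Zero$ with $q$ queries per update uses $\Omega(n\log M)$ bits.
\end{corollary}

Storing the vector matches this bound. Any multiplicative approximation of $L_0$, $F_p$ or rank solves $\Zero$, and so does sparse recovery that detects non-sparse inputs. Hence the computational assumptions in the turnstile algorithms of \cite{ABJ22,FW23,FJW24} cannot be traded for a random oracle. Those algorithms are consistent with Corollary~\ref{cor:zero} because our adversary has time to solve lattice problems. The same bound holds for the digest length of keyless multiset hashing (Section~\ref{sec:zero}).

Stronger generic tools do not change the picture. A \emph{sealing oracle} is a random injection that lengthens its input by $\lambda$ bits. We let the algorithm evaluate it in both directions, and the adversary only forwards. Ideal public-key encryption, homomorphic encryption and obfuscation can be implemented by sealing keys, messages or circuits and opening them inside the decryption or evaluation procedure, as in the oracles of \cite{AS15}.

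\begin{theorem}\label{thm:seal}
There is a constant $C$ such that Theorem~\ref{thm:main} remains true for algorithms that also use a sealing oracle with $\lambda\ge C\log(2qmn)$, provided that reporting the answer also takes at most $q$ queries.
\end{theorem}

\subsubsection{Minimal Assumptions}

We now turn to the standard model. In $\Eq$, the stream is a string $x\in\{0,1\}^n$ followed by a string $y\in\{0,1\}^n$, and the question is whether $x=y$. Call an algorithm \emph{secure} if it runs in polynomial time and, against each polynomial-time white-box adversary, is correct with probability at least $2/3$ for all large $n$.

\begin{theorem}\label{thm:upper}
If one-way functions exist, then for every $c>0$ there is a secure algorithm for $\Eq$ that uses $O(n^{1/2+c})$ bits.
\end{theorem}

\begin{theorem}\label{thm:necessary}
\begin{enumerate}
\item[(a)] A secure algorithm for $\Eq$ with $n-4$ bits implies one-way functions.
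\item[(b)] A secure algorithm for $\Eq$ with $\sqrt n/20$ bits implies distributional collision-resistant hashing (dCRH).
\item[(c)] A secure algorithm for $\Zero$ with $n-4$ bits, on streams of length $400n^2$, implies dCRH.
\end{enumerate}
\end{theorem}

So an algorithm for $\Eq$ that saves four bits can always be improved to $n^{1/2+c}$ bits. Our proof of (b) relativizes, and there is an oracle relative to which one-way permutations exist but dCRH does not \cite{Sim98,KY18}. The exponent $1/2$ is therefore optimal for relativizing constructions from one-way functions. The following table summarizes the space needed on polynomial-length streams.

\begin{center}
\begin{tabular}{lll}
\hline
Available hardness & $\Eq$ & $\Zero$\\
\hline
no one-way functions & $\Omega(n)$ & $\Omega(n)$\\
one-way functions, no dCRH & $\Omega(\sqrt n)$, $O(n^{1/2+c})$ & $\Omega(n)$\\
a random oracle only & polylogarithmic (hash chaining) & $\Theta(n\log n)$\\
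subexponential LWE \cite{FJW24} & polylogarithmic & polylogarithmic\\
\hline
\end{tabular}
\end{center}

The closest earlier result is that of Cohen and Naor \cite{CN22}: beating $\sqrt n$ for equality with simultaneous messages and preset randomness implies dCRH. Their proof uses the shortness of both players' messages to a referee, whereas a streaming algorithm reads $y$ after it has seen its own summary of $x$. Part (a) follows the approach of Naor and Rothblum \cite{NR09} for memory checking. We do not know whether dCRH suffices to go below $\sqrt n$.

\subsection{Overview of our Techniques}

\paragraph{Forgetting.}
Feed the algorithm many random vectors, and then one last vector that brings the total to a target $v$. Streams of this shape were used by Hosseini, Lovett and Yaroslavtsev \cite{HLY19} and by Jiang, Liu and Yu \cite{JLY26} to convert oblivious algorithms into randomized linear sketches, following \cite{LNW14}. Their Fourier-analytic sketches lose a constant factor in space, and would depend on the whole oracle. We use entropy instead, in the manner of Kaimanovich and Vershik \cite{KV83}. The final state and the sum of the random vectors together have few bits, so they are nearly independent of a typical step. Two vectors that can lead to the same state at that step are then nearly interchangeable. This gives a distance on $\Z^n$ with a dense set of small diameter.

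\paragraph{Rounding.}
By translation invariance, a packing argument of Ruzsa \cite{Ruz99} splits all short vectors into $O(2^S)$ cells of small diameter. The deterministic algorithm stores a representative of one cell and rounds after each update. It is correct on every input because the white-box adversary could have chosen the worst target after seeing the state.

\paragraph{Random oracles.}
The adversary must know the distance while reading only a small part of the oracle. We let it learn the likely queries by simulation, as in Impagliazzo and Rudich \cite{IR89}, and average the distance over the unread part. A coupling shows that the dense set survives this averaging. Stability of statistical distance under small changes of an oracle was also used in \cite{BDV17}.

\subsection{Notation}\label{sec:notation}

Logarithms are base two and $\TV$ is total variation distance. A turnstile stream is a sequence of vectors $u_t\in\{\pm e_1,\dots,\pm e_n\}$, and its frequency vector is their sum. It is \emph{strict} if every prefix has a nonnegative sum. To \emph{send} $w\in\Z^n$ is to send $|w_j|$ copies of $\mathrm{sign}(w_j)e_j$, for $j=1,\dots,n$ in order.

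A \emph{problem} $\cP$ assigns to each $v\in\Z^n$ a nonempty subset $\cP(v)$ of a finite answer set $Y$. It is an estimation problem if $Y\subset\mathbb R$ and each $\cP(v)$ is the intersection of $Y$ with an interval.

An $S$-bit algorithm has at most $2^S$ states and three randomized procedures: initialize, update and report. Each call uses fresh coins, and anything remembered between calls is part of the state. A \emph{random oracle} $H$ is a function on a finite domain with independent uniform values, which both players can query. An algorithm makes \emph{$q$ queries per update} if its initialization and each update make at most $q$ queries. Reporting is unrestricted unless we say otherwise. We require correctness only of a single report at the end of the stream, with probability taken over $H$ and all coins.

\section{Upper Bounds}

A single hash key chosen at the start would have to be collision resistant. We avoid this by drawing each key only after the data it protects has arrived.

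\begin{theorem}[\cite{NY89,Rom90,BR97}]\label{thm:uowhf}
Assume one-way functions exist and let $c>0$. There is a polynomial-time computable family $g_\kappa$ on $\{0,1\}^b$, with uniformly random keys $\kappa$ and with key and output length $O(b^c)$, that is universal one-way. That is, a polynomial-time adversary who names $a$ and then receives $\kappa$ finds $a'\neq a$ with $g_\kappa(a')=g_\kappa(a)$ only with negligible probability.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $b=\lceil\sqrt n\rceil$ and split both strings into at most $b$ blocks of length $b$, padding with zeros. Buffer the block $x_j$. Once it is complete, draw a key $\kappa_j$, store $\kappa_j$ and $g_{\kappa_j}(x_j)$, and clear the buffer. When $y$ arrives, buffer each block $y_j$ and compare $g_{\kappa_j}(y_j)$ with the stored value. Accept if all comparisons succeed. The space is $O(b^{1+c})=O(n^{1/2+c})$, and equal strings are always accepted.

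Suppose an adversary has unequal strings accepted with probability $\alpha$. Guess $j$ and simulate the game until $x_j$ is complete. Name $x_j$, use the key received as $\kappa_j$, finish the game, and output $y_j$. This breaks Theorem~\ref{thm:uowhf} with probability at least $\alpha/b$, so $\alpha$ is negligible.
\end{proof}

\section{Lower Bound Techniques}

We use the following standard consequence of the chain rule twice.

\begin{lemma}\label{lem:chain}
Let $W$ take at most $2^\ell$ values. Let $F_0,\dots,F_N$ be random variables such that $F_i$ determines $F_{i-1}$, and let $\mu_i$ be the conditional law of $W$ given $F_i$. Then
\[
\frac1N\sum_{i=1}^N\E\,\TV(\mu_i,\mu_{i-1})\le\sqrt{\ell/N}.
\]
\end{lemma}
\begin{proof}
The expected Kullback--Leibler divergence of $\mu_i$ from $\mu_{i-1}$ is the mutual information $I(W;F_i\mid F_{i-1})$. These terms sum to at most $\ell$. Apply Pinsker's inequality and then Jensen's inequality.
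\end{proof}

\subsection{Derandomizing Turnstile Algorithms}

We prove the following more general statement.

\begin{theorem}\label{thm:general}
For $m,n\ge1$, $q\ge0$ and $\eps\in(0,1/2)$ there are
\[
M=O\big(m^3n^3\eps^{-4}\log(2mn/\eps)\big),\qquad T=O(q^2M^2m/\eps^2)
\]
for which the following holds. Let $\cA$ be an $S$-bit algorithm for a problem $\cP$ with $q$ queries per update. Suppose it is correct with probability at least $p$ against every adversary with $M$ updates and $T$ queries. Then there is an oracle-free algorithm with at most $11\cdot2^S/\eps$ states, whose initialization and updates are deterministic, and whose report is correct with probability at least $p-\eps$ on every stream of length at most $m$. The same holds if both algorithms are restricted to strict streams.
\end{theorem}

For search problems the report has to remain randomized. For example, a zero coordinate of a very sparse vector can be guessed with no memory at all.

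\paragraph{Parameters.}
We may assume $S\le n\log(2m+1)$, since otherwise we can store the vector. Put
\[
\eta=\frac\eps4,\qquad \delta=\frac{\eps}{8m},\qquad \beta=\frac{\eta\delta}{2},\qquad R=2mn,
\]
and let
\[
B=\{0,\dots,R-1\}^n,\qquad X=\{v\in\Z^n:\|v\|_1\le m\}.
\]
A \emph{random block} is a uniform element of $B$. Let $N$ be the least positive integer with $n\log(2m+1)+n\log(NR)\le\beta^2N$, so that $N=O(nm^2\eps^{-4}\log(2mn/\eps))$. Set
\[
M=2NnR+m,\qquad Q=qM,\qquad K=\lceil4Q/\beta\rceil,\qquad T=(2K+1)Q.
\]
Initializing $\cA$ and running it on $N$ blocks takes at most $Q$ queries.

For a fixed oracle $H$ and a state $s$, start $\cA$ at $s$ and send it $k$ independent random blocks. Let $L_k(H,s)$ be the joint law of the resulting state and the sum of the blocks. For such a law $L$ and $u\in\Z^n$, let $L+u$ be the law obtained by adding $u$ to the second component.

\begin{lemma}\label{lem:forget}
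Initialize $\cA$ and send it random blocks $x_1,\dots,x_N$. Let $s_j$ be the state after $j$ blocks. There is an $i\in\{1,\dots,N\}$ such that, with $k=N-i$,
\[
\E\,\TV\big(L_k(H,s_i)+x_i,\ L_{k+1}(H,s_{i-1})\big)\le\beta.
\]
\end{lemma}
\begin{proof}
The pair $W=(s_N,x_1+\dots+x_N)$ takes at most $2^S(NR)^n\le2^{\beta^2N}$ values. Its law given $F_j=(H,s_0,x_1,s_1,\dots,x_j,s_j)$ is $L_{N-j}(H,s_j)+x_1+\dots+x_j$. Lemma~\ref{lem:chain} gives an index $i$ with $\E\,\TV(\mu_i,\mu_{i-1})\le\beta$. Shift both laws by $-(x_1+\dots+x_{i-1})$.
\end{proof}

\paragraph{The adversary.}
Fix this $i$ and $k$. The \emph{transcript} of a run consists of its blocks, coins, oracle queries and oracle answers. The adversary works as follows.
\begin{enumerate}
\item Send $i-1$ random blocks to $\cA$ and let $z$ be their sum. Read the state $\sigma$.
\item Draw a random block $x$. Privately simulate $\cA$ from $\sigma$ on $x$, using fresh coins and the real oracle. Let $\tau$ be the resulting state.
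\item Privately simulate $K$ independent runs from $\sigma$ on $k+1$ random blocks, and $K$ independent runs from $\tau$ on $k$ random blocks, again with the real oracle. Let the \emph{record} $\Gamma$ consist of $z,\sigma,\tau$ and the transcripts of these $2K$ runs.
\item Choose a target $v\in X$ as a function of $\Gamma$, by a rule given below. Send $k+1$ fresh random blocks to $\cA$, which is still in state $\sigma$. If their sum is $w$, finish by sending $v-z-w$.
\end{enumerate}
The adversary sends at most $M$ updates and makes at most $T$ queries. The final frequency vector is $v$, and the stream is strict if $v\ge0$.

Note that $\Gamma$ omits $x$ and the transcript of step~2. For fixed $u\in\Z^n$ and $a\in B$, define
\begin{align*}
\|u\|_\Gamma&=\E\big[\TV\big(L_{k+1}(H,\sigma)+u,\ L_{k+1}(H,\sigma)\big)\ \big|\ \Gamma\big],\\
\rho_\Gamma(a)&=\E\big[\TV\big(L_k(H,\tau)+a,\ L_{k+1}(H,\sigma)\big)\ \big|\ \Gamma\big].
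\end{align*}
Both expectations are over $H$ conditioned on $\Gamma$. Total variation distance is a metric that is invariant under shifting both laws. Hence $\|0\|_\Gamma=0$, $\|{-u}\|_\Gamma=\|u\|_\Gamma$ and $\|u+u'\|_\Gamma\le\|u\|_\Gamma+\|u'\|_\Gamma$. Comparing both $L_{k+1}(H,\sigma)-a$ and $L_{k+1}(H,\sigma)-a'$ with $L_k(H,\tau)$ also gives
\begin{equation}\label{eq:diam}
\|a-a'\|_\Gamma\le\rho_\Gamma(a)+\rho_\Gamma(a').
\end{equation}

The next lemma is not immediate from Lemma~\ref{lem:forget}. There the block is correlated with the oracle, whereas $\rho_\Gamma(x)$ tests it against an oracle that has been resampled given $\Gamma$.

\begin{lemma}\label{lem:learn}
The block $x$ of step~2 satisfies $\E\,\rho_\Gamma(x)\le\eta\delta$.
\end{lemma}
\begin{proof}
Let $V$ be the transcript of the initialization and of steps 1 and 2. It contains $x$ and at most $Q$ queries. The pair $(V,\Gamma)$ is the full transcript of a process that accesses $H$ only through queries. So, given $(V,\Gamma)$, the oracle is uniform among the functions consistent with the recorded answers.

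Consider the following coupling. Sample $\Gamma$. Given $\Gamma$, sample two independent transcripts $V,V'$ from the conditional law of $V$. Sample an independent uniform oracle $H_0$. Obtain $H$ by overwriting $H_0$ with the answers in $(V,\Gamma)$, and $H'$ by overwriting $H_0$ with the answers in $(V',\Gamma)$. Both $(V,\Gamma,H)$ and $(V',\Gamma,H')$ have the law they have in the game. Given $\Gamma$, the oracle $H'$ is independent of $V$, and hence of $x$. Therefore
\begin{align*}
\E\,\rho_\Gamma(x)&=\E\,\TV\big(L_k(H',\tau)+x,\ L_{k+1}(H',\sigma)\big)\\
&\le\E\,\TV\big(L_k(H,\tau)+x,\ L_{k+1}(H,\sigma)\big)\\
&\qquad+\E\,\TV\big(L_k(H,\tau),L_k(H',\tau)\big)+\E\,\TV\big(L_{k+1}(H,\sigma),L_{k+1}(H',\sigma)\big).
\end{align*}
The first term is at most $\beta$ by Lemma~\ref{lem:forget}, because $(H,\sigma,x,\tau)$ is distributed as $(H,s_{i-1},x_i,s_i)$.

For the second term, run $\cA$ from $\tau$ under $H$ and under $H'$, with the same fresh blocks and coins. The runs agree until they query a point where $H\ne H'$. Such a point is queried in $V$ or in $V'$, but not in $\Gamma$. So if the runs differ, one of two events occurs:
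\begin{itemize}
\item the run under $H$ queries a point of $V$ that is not in $\Gamma$, or
\item the run under $H'$ queries a point of $V'$ that is not in $\Gamma$.
\end{itemize}
By symmetry these events have the same probability. To bound the first, condition on $(V,H)$. This fixes $\tau$ and the at most $Q$ points of $V$. The fresh run and the $K$ runs from $\tau$ in $\Gamma$ are now independent and identically distributed. A point that one run queries with probability $\pi$ is queried by the fresh run, and by none of the other $K$, with probability $\pi(1-\pi)^K\le1/(K+1)$. Thus the second term is at most $2Q/(K+1)$.

The same argument with the runs from $\sigma$ bounds the third term. The total is at most $\beta+4Q/(K+1)\le2\beta=\eta\delta$.
\end{proof}

Let $A_\Gamma=\{a\in B:\rho_\Gamma(a)\le\delta\}$. Call $\Gamma$ \emph{dense} if $|A_\Gamma|\ge\eta2^{-S}|B|$.

\begin{lemma}\label{lem:dense}
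The record is dense with probability at least $1-2\eta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:learn} and Markov's inequality, $\Pr[x\notin A_\Gamma]\le\eta$.

Now fix the oracle, the transcript of the initialization and step~1, and the blocks and coins to be used in step~3. The block $x$ is still uniform in $B$, and $\Gamma$ is now a function of $\tau$. So at most $2^S$ records are possible. The sets $A_\Gamma$ of the non-dense ones together contain at most $\eta|B|$ points. Hence the probability that $x\in A_\Gamma$ and $\Gamma$ is not dense is at most $\eta$.
\end{proof}

\begin{lemma}\label{lem:cells}
If $\Gamma$ is dense, then $X$ can be partitioned into at most $11\cdot2^S/\eps$ cells such that $\|v-v'\|_\Gamma\le4\delta$ whenever $v$ and $v'$ share a cell.
\end{lemma}
\begin{proof}
Let $C\subseteq X$ be maximal such that $\|c-c'\|_\Gamma>2\delta$ for distinct $c,c'\in C$. The translates $c+A_\Gamma$, $c\in C$, are disjoint, since $c+a=c'+a'$ gives $\|c-c'\|_\Gamma\le2\delta$ by \eqref{eq:diam}. They all lie in $\{-m,\dots,R-1+m\}^n$. Therefore
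\[
|C|\cdot\eta2^{-S}R^n\le(R+2m)^n=(1+1/n)^nR^n\le eR^n,
\]
and so $|C|\le4e\cdot2^S/\eps\le11\cdot2^S/\eps$. By maximality, each $v\in X$ is within $2\delta$ of some $c\in C$. Assign it to one such $c$.
\end{proof}

For $v\in X$, let $D_\Gamma(v)$ be the conditional law, given $\Gamma$, of the report of $\cA$ when step~4 is carried out with target $v$.

\begin{lemma}\label{lem:answers}
For all $v,v'\in X$ we have $\TV(D_\Gamma(v),D_\Gamma(v'))\le\|v-v'\|_\Gamma$.
\end{lemma}
\begin{proof}
Condition on $\Gamma$ and $H$. Let $s$ be the state after the $k+1$ blocks of step~4, so that $(s,w)$ has law $L_{k+1}(H,\sigma)$. Let $\Phi(s,w)$ be the random report obtained by starting at $s$ and sending $v-z-w$. The report for target $v$ is $\Phi(s,w)$, and the report for target $v'$ is $\Phi(s,w+v-v')$. Their laws are at distance at most $\TV(L_{k+1}(H,\sigma),L_{k+1}(H,\sigma)+v-v')$. Average over $H$ given $\Gamma$ and use convexity of $\TV$.
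\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $p_\Gamma$ be the minimum over $v\in X$ of the probability that $D_\Gamma(v)$ gives to $\cP(v)$. In step~4 the adversary picks a minimizer. This takes no further queries, because $D_\Gamma$ is determined by $\Gamma$ and the code of $\cA$. The algorithm is then correct with probability $\E\,p_\Gamma$, so $\E\,p_\Gamma\ge p$. By Lemma~\ref{lem:dense}, some dense record has $p_\Gamma\ge p-2\eta=p-\eps/2$. Fix this record and the partition of Lemma~\ref{lem:cells}.

In each cell choose a representative of least $\ell_1$ norm, and let $r(v)$ be the representative of the cell of $v$. The states of the new algorithm are the representatives. It starts at $c_0=r(0)=0$ and processes the update $u_t$ by setting
\[
c_t=r(c_{t-1}+u_t).
\]
By induction $\|c_t\|_1\le t$, so this is well defined for $t\le m$. In state $c$ it reports a sample from $D_\Gamma(c)$.

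Let $v_t=u_1+\dots+u_t$. Each rounding moves the state by at most $4\delta$, so
\[
\|c_t-v_t\|_\Gamma\le\|c_t-(c_{t-1}+u_t)\|_\Gamma+\|c_{t-1}-v_{t-1}\|_\Gamma\le4\delta t\le\eps/2.
\]
By Lemma~\ref{lem:answers}, the report lies in $\cP(v_t)$ with probability at least $p_\Gamma-\eps/2\ge p-\eps$.

For strict streams, first extend the procedures of $\cA$ arbitrarily to all states and updates. Then take the minimum defining $p_\Gamma$ over nonnegative $v\in X$ only. The adversary's stream is strict, and the rest of the proof is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with $p=2/3$ and $\eps=1/7$. There are at most $77\cdot2^S\le2^{S+7}$ states, and the report is correct with probability at least $11/21>1/2$. An interval of probability greater than $1/2$ contains every median. So in state $c$ we may report a fixed median of $D_\Gamma(c)$ that lies in $Y$.
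\end{proof}

\subsection{Lower Bounds for Zero Testing and Multiset Hashing}\label{sec:zero}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
Take $m=\lfloor M^{1/5}\rfloor$. Theorem~\ref{thm:main} needs streams of length $O(M^{9/10}\log M)$, which is at most $M$ for large $n$. It gives a deterministic $(S+7)$-bit algorithm for streams of length $m$. Sending two distinct vectors $v,v'\in\{0,\dots,\lfloor m/2n\rfloor\}^n$ must lead to distinct states, since the continuation $-v$ separates them. Hence $S+7\ge n\log(m/2n)=\Omega(n\log M)$.
\end{proof}

A \emph{multiset hash function} \cite{CDD03} maintains a digest of a multiset as elements are added. It has a comparison procedure that always accepts two digests of the same multiset. A collision is a pair of distinct multisets whose digests are accepted.

Suppose such a function has no secret key and makes $q$ oracle queries per addition. Keeping one digest for the insertions and one for the deletions gives an algorithm for $\Zero$, and any error of this algorithm is a collision. By Corollary~\ref{cor:zero}, over a universe of size $n$ and for multisets of size up to $M\ge n^{10}$, either the digests have $\Omega(n\log M)$ bits, or $q^2\poly(M)$ queries find a collision with probability more than $1/3$.

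\subsection{Lower Bounds with Trapdoor Primitives}

\begin{definition}[Sealing oracle]
For each input length $\ell$ up to an arbitrary finite bound, $\Seal$ is an independent uniformly random injection $\{0,1\}^\ell\to\{0,1\}^{\ell+\lambda}$. The oracle $\Open$ returns the preimage of its argument, or $\bot$ if there is none. The algorithm may query $H$, $\Seal$ and $\Open$. The adversary may query $H$ and $\Seal$.
\end{definition}

Here we use the fact that a white-box adversary sees the coins. It can then replay every query the algorithm makes, so a publicly invertible seal is as good as the real one. The substitute below is the synthetic-IV construction of \cite{RS06}, and the simulation is in the style of \cite{DRS09}.

\begin{proof}[Proof of Theorem~\ref{thm:seal}]
Let $F$ be a random oracle with values in $\{0,1\}^\lambda$, and let $G_\ell:\{0,1\}^\lambda\to\{0,1\}^\ell$ be further random oracles. Define $\Seal'(y)=(t,\,y\oplus G_{|y|}(t))$, where $t=F(y)$. Let $\Open'(t,c)$ compute $y=c\oplus G_{|c|}(t)$ and return $y$ if $F(y)=t$, and $\bot$ otherwise. Substituting these into $\cA$ gives an algorithm $\cA'$ that uses only a random oracle, with at most $2q$ queries per step.

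Let $\cB'$ attack $\cA'$ with $M$ updates and $T$ queries, and put $J=T+2q(M+2)$. We build an adversary $\cB$ against $\cA$ with at most $J$ queries. It simulates the game between $\cB'$ and $\cA'$, forwards the updates to $\cA$, and gives $\cA'$ the coins that $\cA$ reveals. It passes queries to $H$ on unchanged. A new query to $G_\ell$ gets a uniform answer. On a new query $F(y)$, it obtains $(t,c)=\Seal(y)$, answers $t$, and sets $G_{|y|}(t)=y\oplus c$ unless that entry is already set. For the analysis, continue the simulation through the final report.

Say that the simulation \emph{fails} if either of the following happens:
\begin{enumerate}
\item[(i)] the entry $G_{|y|}(t)$ above was already set;
\item[(ii)] $\Open'$ is called on a string that lies in the image of $\Seal$ but has not yet been returned to $\cB$.
\end{enumerate}
The simulation accesses $\Seal$ only through at most $J$ forward queries, and each new value is within $J/2^\lambda$ of uniform. So failure has probability $O(J^2/2^\lambda)$, and the simulated game is within $O(J^2/2^\lambda)$ of the true game between $\cB'$ and $\cA'$.

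If there is no failure, $\cA'$ and $\cA$ receive the same answers throughout. This is clear for $\Seal'$, and for $\Open'$ on a string already returned by $\Seal$. On any other string $(t,c)$, the real $\Open$ returns $\bot$ because (ii) does not occur. Suppose $\Open'$ instead returned some $y$, so that $F(y)=t$. If $F(y)$ had been queried earlier, then $(t,c)=\Seal(y)$ would already have been returned. If the query is new, it triggers (i), since $\Open'$ has just queried $G_{|c|}(t)$. Both cases are excluded.

Thus, if $\cA$ is $(M,J)$-robust, then $\cA'$ is correct against $\cB'$ with probability at least $2/3-O(J^2/2^\lambda)$. Take $M$ and $T$ from Theorem~\ref{thm:general} with $2q$ queries per update and $\eps=1/7$. Then $J=q^2\poly(m,n)$, and for a large constant $C$ the probability is at least $2/3-1/100$. Since $2/3-1/100-1/7>1/2$, the proof of Theorem~\ref{thm:main} applies to $\cA'$.
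\end{proof}

\subsection{Necessity of One-Way Functions and Collision Resistance}

We recall two notions. An \emph{ideal preimage} of $s$ under $f$ is a uniform element of $f^{-1}(s)$. Impagliazzo and Luby \cite{IL89} proved that one-way functions exist if some efficient $f$ has the following property: for every efficient inverter and all large $n$, its output on $s=f(w)$, for uniform $w$, has expected distance more than $1/20$ from an ideal preimage of $s$.

\begin{definition}[dCRH \cite{DI06,BHKY19}]
An \emph{ideal collision} of $h$ is a pair $(w,w')$, where $w$ is uniform and $w'$ is an ideal preimage of $h(w)$. An efficiently samplable and computable family of functions is a dCRH if, for some polynomial $P$, every efficient algorithm and all large $n$, the output of the algorithm on a random $h$ has expected distance at least $1/P(n)$ from an ideal collision of $h$.
\end{definition}

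We also use the fact that a uniform $b$-bit string can be guessed from an $S$-bit message with probability at most $2^{S-b}$.

\begin{proof}[Proof of Theorem~\ref{thm:necessary}(a)]
Let $f(x,r)$ be the state after the algorithm is initialized and reads $x$ with coins $r$. Suppose an efficient inverter has error at most $1/20$ for infinitely many $n$. The adversary sends a uniform $x$, reads the state $s$, and inverts it to get $x'$. It then sends $y=x$ or $y=x'$ with equal probability.

With an ideal inverter, $(s,x)$ and $(s,x')$ have the same law, so the algorithm accepts with the same probability in both cases. Also $\Pr[x=x']\le1/16$. The algorithm therefore errs with probability at least $\frac12(1-\frac1{16})$. With the actual inverter it errs with probability at least $\frac{15}{32}-\frac1{20}>\frac13$, a contradiction. So one-way functions exist by \cite{IL89}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}(b) and (c)]
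Let $S=\lfloor\sqrt n/20\rfloor$ in (b) and $S=n-4$ in (c). Put $b=S+4$ and $N=200S$. A \emph{block} is now a string in $\{0,1\}^b$, and each list of $N$ blocks has a \emph{closing sequence}.
\begin{itemize}
\item In (b), a block supplies the next $b$ bits of $x$. Note that $Nb\le n$ for large $n$. The closing sequence pads $x$ with zeros, and then supplies the list, padded in the same way, as $y$.
\item In (c), a block is sent as a vector, and the closing sequence sends minus the sum of the list. The whole stream has length at most $400n^2$.
\end{itemize}
In both cases, if a list is followed by its own closing sequence, the correct answer is yes. If it is followed by the closing sequence of a list that differs from it in exactly one block, the correct answer is no.

To sample a hash function, choose $i\in\{1,\dots,N\}$ uniformly and let $\sigma$ be the state after $i-1$ uniform blocks. Define $h_\sigma(a,r)$ to be the state reached from $\sigma$ on the block $a$ with coins $r$. Suppose an efficient collision sampler has error at most $1/20$ for infinitely many $n$. Consider the following adversary.
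\begin{enumerate}
\item Choose $i$ uniformly, send $i-1$ uniform blocks, and read the state $\sigma$.
\item Run the sampler on $h_\sigma$ to obtain $(a,r)$ and $(a',r')$. Discard $r$ and $r'$.
\item Send $a$ or $a'$ with equal probability, followed by a uniform list $z$ of $N-i$ blocks.
\item Send the closing sequence of the list that has $a$ in position $i$.
\end{enumerate}
The algorithm processes block $i$ with its own fresh coins, so the collision need not occur in the real execution. We show that this hardly matters.

Assume first that the sampler is ideal, and let $\tau=h_\sigma(a,r)=h_\sigma(a',r')$. Write $\Pi(s,w)$ for the law of the state after reading the list $w$ from state $s$. Consider a run on uniform blocks $a_1,\dots,a_N$ with states $s_0,\dots,s_N$. Apply Lemma~\ref{lem:chain} with $W=s_N$ and $F_j=(a_1,\dots,a_N,s_0,\dots,s_j)$. For uniform $i$, it gives
\[
\E\,\TV\big(\Pi(s_i,a_{i+1}\cdots a_N),\ \Pi(s_{i-1},a_ia_{i+1}\cdots a_N)\big)\le\sqrt{S/N}.
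\]
Both $(\sigma,a,\tau,z)$ and $(\sigma,a',\tau,z)$ are distributed as $(s_{i-1},a_i,s_i,a_{i+1}\cdots a_N)$. The triangle inequality through $\Pi(\tau,z)$ yields
\[
\E\,\TV\big(\Pi(\sigma,az),\Pi(\sigma,a'z)\big)\le2\sqrt{S/N}<0.15.
\]
The closing sequence is the same whether $a$ or $a'$ is sent. So the probabilities $\alpha$ and $\alpha'$ of answering yes in these two cases differ by less than $0.15$. Given $(\sigma,\tau)$, the block $a'$ is independent of $a$, so $\Pr[a=a']\le2^{S-b}=1/16$. The algorithm errs with probability at least
\[
\tfrac12(1-\alpha)+\tfrac12\big(\alpha'-\tfrac1{16}\big)>0.39.
\]
With the actual sampler it errs with probability more than $0.39-1/20>1/3$, a contradiction. Hence the family $\{h_\sigma\}$ is a dCRH.
\end{proof}

\end{document}
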